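# Twisted semiadditivity and the universality of presented spans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a class of truncated maps that is closed under diagonals. Cnossen, Lenz and Linskens proved that spans in $Q$ form the free parametrized ∞-category in which $Q$-limits commute with $Q$-colimits. We determine the free object without either hypothesis on $Q$. For any class $I$ containing the maps of $Q$ and their diagonals, the free parametrized ∞-category in which $Q$-limits commute with $I$-colimits is a category of spans whose left legs are presented by equations, and we give a formula for its mapping spaces. We deduce models for the corresponding completions, in terms of twisted commutative monoids and of sheaves with transfers. The assumption on $I$ cannot be omitted.

## 1. Introduction

In a semiadditive category (we say "category" for "∞-category"), finite products commute with finite coproducts. Spans of finite sets record the operations that this produces on a single object, together with all relations between them. Generalizing theorems of Harpaz [Har] and Nardin [Nar], Cnossen, Lenz and Linskens [CLL24, Theorem A] proved the analogous statement for parametrized categories $\mathcal D\colon\mathcal A^{op}\to\mathrm{Cat}$: the functor $B\mapsto\mathrm{Span}(Q_{/B})$ is the free one in which $Q$-limits commute with $Q$-colimits. They assume that $Q$ is closed under diagonals and consists of (locally) truncated maps, and argue by induction over iterated diagonals.

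This article removes both assumptions. They fail in several basic situations.

1. *Finite spaces.* For a finite space $A$, the limit of an $A$-indexed family of spectra is a colimit twisted by Klein's dualizing spectrum [Kle]. The diagonal of the circle has infinite discrete fibers, over which limits and colimits of spectra differ. Moreover, finite spaces need not be truncated.
2. *Compact Lie groups.* The Wirthmüller isomorphism involves a shift by a tangent representation. Cnossen's *twisted ambidexterity* [Cno] covers this and the previous example.
3. *Smooth proper maps.* In the usual six-functor formalisms, the left adjoint of a smooth pullback commutes with proper pushforward. For a smooth proper map the two adjoints differ by a Thom twist. Its diagonal is proper, but usually not smooth.

### Twisted semiadditivity

In these examples (passing to opposite categories in the third), we have colimits along the diagonals of our maps, but no ambidexterity for the diagonals.

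**Definition.** An *admissible pair* $(I,Q)$ in $\mathcal A$ consists of wide subcategories $Q\subseteq I$, both closed under base change, such that $I$ contains the diagonal of every map in $Q$. A functor $\mathcal D\colon\mathcal A^{op}\to\mathrm{Cat}$ is *$(I,Q)$-semiadditive* if it has $I$-colimits and $Q$-limits, and $q_*$ preserves $I$-colimits for every $q\in Q$.

The second term is taken from [CLL25]. If $\mathcal A$ has pullbacks, then $(\mathcal A,Q)$ is admissible for every wide subcategory $Q$ closed under base change. If $Q$ is closed under diagonals, then $(Q,Q)$ is admissible. If its maps are also truncated, we recover $Q$-semiadditivity [CLL24, §3.5].

### Presented spans

A *twist* on $Y\in\mathcal A$ is a pair $\xi=(p\colon E\to Y,\,s)$ of a map in $Q$ and a section. We write $0$ for the twist with $E=Y$. In an $(I,Q)$-semiadditive category, $\xi$ acts by the functor $p_*s_!$.

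A *chart* on $(Y,\xi)$ is a map $f\colon E'\to E$ over $Y$, where $E'\to Y$ lies in $Q$. Its *zero locus* $Z=Y\times_EE'$ consists of the solutions of $f=s$. It carries the twist $E'\times_YZ$ with its tautological section.

A *presentation* of a map $l\colon Z\to Y$ is a sequence of charts, each living on the zero locus of the previous one, whose underlying composite is $l$. Presentations leading from the twist $\xi$ to the twist $\zeta$ form a space $\mathrm{Pres}(l;\xi,\zeta)$, in which the only identifications come from composing maps $E''\to E'\to E$ (Definition 4.5).

### Main results

**Theorem A** (Theorems 5.1 and 5.4). *For every admissible pair there is an $(I,Q)$-semiadditive $\mathcal A$-category $\underline{\mathrm{PSpan}}(I,Q)$ with the following properties.*

1. *It is free on one generator $\mathrm{pt}$. For every $(I,Q)$-semiadditive $\mathcal D$, evaluation at $\mathrm{pt}$ is an equivalence*
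$$\underline{\mathrm{Fun}}^{I\text{-}\amalg}(\underline{\mathrm{PSpan}}(I,Q),\mathcal D)\xrightarrow{\ \sim\ }\mathcal D,$$
*and the functors on the left also preserve $Q$-limits.*
2. *Its objects over $B$ are pairs $(Y,\xi)$ with $Y\to B$ in $I$. The space of maps $(Y,\xi)\to(Y',\xi')$ is the mapping telescope of an explicit idempotent on the space of presented spans*
$$\operatorname*{colim}_{Y\xleftarrow{\,l\,}Z\xrightarrow{\,g\,}Y'}\mathrm{Pres}(l;\xi,g^*\xi'),$$
*where the colimit is over the groupoid of spans over $B$. The idempotent is the identity if $\xi'=0$.*

More generally, we describe the free $(I,Q)$-semiadditive category on any $\mathcal A$-category. By the recognition principle [CLL25, Theorem 2.18], the case of representable generators gives the Hom-categories of the universal $(I,Q)$-biadjointable 2-category.

Two new phenomena occur. Twists need not be invertible, and neither need presentations of an identity map, even when $\mathcal A$ is an ordinary category (Examples 8.1 and 8.2). So the free object is in general not a span category twisted by invertible data. The requirement that $I$ contain the diagonals cannot be dropped (Example 8.3).

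### Twisted commutative monoids

For an $I$-complete $\mathcal C$ we put $\underline{\mathrm{CMon}}(\mathcal C)=\underline{\mathrm{Fun}}^{I\text{-}\times}(\underline{\mathrm{PSpan}}(I,Q)^{op},\mathcal C)$. The next two results extend [CLL24, Theorems B and C].

**Theorem B** (Theorems 6.1 and 6.3). *The forgetful functor $\underline{\mathrm{CMon}}(\mathcal C)\to\mathcal C$ is terminal among $I$-continuous functors $\mathcal D\to\mathcal C$ such that $\mathcal D^{op}$ is $(I,Q)$-semiadditive. Suppose that $\mathcal A=\mathcal B$ is a topos, that $I$ and $Q$ are local with small slices, and that $\mathcal C$ is presentable. Then $\underline{\mathrm{CMon}}(\mathcal C)$ is the initial presentable $(I,Q)$-semiadditive $\mathcal B$-category under $\mathcal C$.*

**Theorem C** (Theorem 7.1). *Over such a topos, twisted commutative monoids in sheaves are sheaves with transfers along presented spans.*

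### Method and earlier work

We use no induction. We adjoin $I$-colimits, then $Q$-limits, then $I$-colimits again, and make the first colimits commute with the limits. The result contains a candidate for $q_*$ that satisfies one triangle identity. By an observation of Paré [ML, IV.1, Exercise 4], the other one fails only by an idempotent. We show that inverting these idempotents gives the free object.

The closest results after [CLL24] are the free semiadditive categories of [CLL25, §3] and the monoidal variant of Carmeli–Kapon–Nissan [CKN]. Both assume closure under diagonals and a truncation condition. They also treat certain pairs with $Q\not\subseteq I$, which we do not. Dauser and Kuijper [DK] found $K$-theoretic twists of six-functor formalisms for non-truncated maps. Cnossen [Cno] identified genuine $G$-spectra as the universal stable example of twisted ambidexterity for compact $G$-spaces. Our charts are modelled on Voevodsky's framed correspondences [Voe] and Dold's fixed point transfer [Dol].

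We give a colimit formula for the spaces of presentations, but do not evaluate it in general. Their contractibility under the hypotheses of [CLL24] is deduced from that paper and is not reproved (Remark 5.6). After imposing descent over a topos, we obtain a structural description of mapping spaces (Proposition 7.2), but no formula.

## 2. Recollections on parametrized category theory

We regard $\mathcal A$ as small, enlarging the universe if necessary. An *$\mathcal A$-category* is a functor $\mathcal A^{op}\to\mathrm{Cat}$. For a topos $\mathcal B$, the term *$\mathcal B$-category* is reserved for limit-preserving functors. We use the basic facts collected in [CLL24, §2].

For a map $i\colon A\to B$ admitting base changes, let $\mathcal C^A$ be the $\mathcal A_{/B}$-category $\mathcal C(A\times_B-)$. Thus $\mathcal C$ is $I$-cocomplete if $i^*\colon\mathcal C^B\to\mathcal C^A$ has a parametrized left adjoint $i_!$ for all $i\in I$, and dually for completeness. Limits and colimits in the internal hom $\underline{\mathrm{Fun}}(\mathcal C,\mathcal D)$ are pointwise. Our constructions commute with passage to slices of $\mathcal A$, so it is enough to prove statements about $\underline{\mathrm{Fun}}$ for the ordinary categories of parametrized functors.

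Fix an admissible pair $(I,Q)$. "Semiadditive" will mean $(I,Q)$-semiadditive. We write $\mathrm{Fun}^{\amalg}$ and $\mathrm{Fun}^\times$ for $I$-cocontinuous and $I$-continuous functors.

**Remark 2.1.** If $p\in Q$ and $ps\in I$, then $s\in I$. Indeed, $s$ is a base change of $\Delta_p$ followed by a base change of $ps$.

**Lemma 2.2.** *Let $\mathcal C$ be $I$-cocomplete, and let $W$ be a collection of morphisms stable under all $f^*$ and $i_!$. Then the levelwise localization $\mathcal C[W^{-1}]$ is $I$-cocomplete. Restriction identifies $I$-cocontinuous functors on it with the $I$-cocontinuous functors on $\mathcal C$ that invert $W$.*

*Proof.* The adjunctions and Beck–Chevalley maps descend, and localization functors are essentially surjective. ∎

**Lemma 2.3.** *Let $\mathcal C_0$ be a full $\mathcal A$-subcategory of an $I$-cocomplete $\mathcal C$. Suppose that:*

1. *every object of $\mathcal C(B)$ is of the form $i_!c$, with $i\colon X\to B$ in $I$ and $c\in\mathcal C_0(X)$;*
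2. *for such $i,c$ and every $c'\in\mathcal C_0(B)$, the units $t^*c\to t^*i^*i_!c=i_!c$ induce an equivalence*
$$\operatorname*{colim}_{t\in\hom_B(B,X)}\hom(c',t^*c)\to\hom(c',i_!c).$$

*Then $\mathcal C$ is the free $I$-cocompletion of $\mathcal C_0$. That is, for $I$-cocomplete $\mathcal D$, the restriction $\underline{\mathrm{Fun}}^\amalg(\mathcal C,\mathcal D)\to\underline{\mathrm{Fun}}(\mathcal C_0,\mathcal D)$ is an equivalence with inverse given by left Kan extension. The dual statement holds for $Q$-limits.*

*Proof.* Let $\nu\colon\mathcal C\to\underline{\mathrm{PSh}}(\mathcal C_0)$ be the restricted Yoneda functor. Condition (2), for all base changes of $i$, says that $i_!\nu(c)\simeq\nu(i_!c)$ for $c\in\mathcal C_0$. By (1) and closure of $I$ under composition, $\nu$ is $I$-cocontinuous. It is an equivalence on mapping spaces out of objects of $\mathcal C_0$ by the Yoneda lemma, and hence out of all objects by adjunction. So $\mathcal C$ is the closure of the representables under $I$-colimits. This closure has the stated property by [MW21, Theorem 7.1.13]. ∎

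## 3. Weak duals

**Definition 3.1.** An *algebra* is an $I$-cocomplete symmetric monoidal $\mathcal A$-category $\mathcal R$ whose tensor product preserves $I$-colimits in each variable. A *module* is an $I$-cocomplete $\mathcal A$-category with an $\mathcal R$-action preserving $I$-colimits in each variable.

If $\mathcal M$ is a module and $\mathcal D$ is $I$-cocomplete, then $\underline{\mathrm{Fun}}^\amalg(\mathcal M,\mathcal D)$ is a module via $(r\otimes M)(a)=M(r\otimes a)$.

Fix $q\colon A\to B$ in $Q$, and take all products over $B$. We use the standard calculus of kernels [Shu, §14], [HM, §4.1]. For $U,V\in\{A,B\}$, a kernel from $U$ to $V$ is an object $K\in\mathcal R(U\times V)$. Kernels and homotopy classes of maps between them form a bicategory under convolution, with identities $\Delta_!1$. A module $\mathcal E$ gives a pseudofunctor to the homotopy 2-category of $\mathcal A_{/B}$-categories:
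$$U\mapsto\mathcal E^U,\qquad K\mapsto p_{2!}(K\otimes p_1^*(-)).$$
This only uses colimits along base changes of $q$ and $\Delta_q$, which lie in $I$.

The kernel $e=1\in\mathcal R(A)$ from $B$ to $A$ acts as $q^*$. A kernel $D\in\mathcal R(A)$ from $A$ to $B$ acts as $q_!(D\otimes-)$. Their composites are $De=q_!D$ and $eD=p_1^*D$.

**Definition 3.2.** A *weak dual* for $q$ consists of $D\in\mathcal R(A)$ and maps $\eta\colon1\to q_!D$ and $\epsilon\colon p_1^*D\to\Delta_!1$ such that $\epsilon e\circ e\eta=\mathrm{id}_e$. Explicitly, we require
$$1\xrightarrow{q^*\eta}q^*q_!D\simeq p_{2!}p_1^*D\xrightarrow{p_{2!}\epsilon}p_{2!}\Delta_!1\simeq1$$
to be homotopic to the identity. Its *defect* is $\theta=D\epsilon\circ\eta D\colon D\to D$.

The next lemma is Paré's observation in our setting.

**Lemma 3.3.** *Let $(D,\eta,\epsilon)$ be a weak dual, let $\mathcal E$ be a module, and put $R=q_!(D\otimes-)\colon\mathcal E^A\to\mathcal E^B$.*

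1. *We have $\epsilon\circ p_1^*\theta\simeq\epsilon$ and $\theta^2\simeq\theta$.*
2. *If $\theta$ is invertible, then $\epsilon$ exhibits the $I$-cocontinuous functor $R$ as right adjoint to $q^*$. Moreover, $q_!$ has the left adjoint $D\otimes q^*(-)$.*
3. *If $\mathcal E$ is levelwise idempotent complete, then $q^*$ has an $I$-cocontinuous right adjoint $q_*$. It is a retract of $R$, with associated idempotent $q_!(\theta\otimes-)$.*
4. *Let $s$ be a section of $q$ and $y\in\mathcal E(B)$. Then $R(s_!y)\simeq s^*D\otimes y$. At the object $s_!y$, the maps $\theta$ and $\epsilon$ act as $s^*\theta\otimes y$ and $(s\times A)^*\epsilon\otimes q^*y$.*

*Proof.* (1) The interchange law gives
$$\epsilon\circ e\theta=\epsilon\circ eD\epsilon\circ e\eta D=\epsilon\circ\epsilon eD\circ e\eta D=\epsilon.$$
Hence $\theta^2=D\epsilon\circ De\theta\circ\eta D=\theta$.

(2) By (1), $\theta$ is the identity, so $e\dashv D$. Apply the pseudofunctor to this adjunction and to the adjunction of transposed kernels.

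(3) For $a\in\mathcal E(A)$, the maps $\eta$ and $\epsilon$ give maps of presheaves
$$\hom(q^*(-),a)\to\hom(-,Ra)\to\hom(q^*(-),a).$$
Their composite is the identity, and the composite in the other order is induced by $q_!(\theta\otimes a)$. So $\hom(q^*(-),a)$ is represented by a splitting $\sigma\colon q_*a\to Ra$ of this idempotent, with counit $\epsilon_a\circ q^*\sigma$. The same holds after any base change. Since $R$, $\epsilon$ and $\theta$ commute with restriction, $q_*$ satisfies the Beck–Chevalley condition. The maps between $q_*$ and $R$ are built from $\eta$, $\epsilon$ and the adjunction $q^*\dashv q_*$, so they are parametrized transformations. Finally, a retract of an $I$-cocontinuous functor is $I$-cocontinuous.

(4) The functor $s_!$ has kernel $s_!1$. By the projection formula, precomposition with this kernel is restriction along $s$ in the first variable. ∎

## 4. Parametrized categories of presented spans

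### 4.1. Simplicial categories

For a simplicial space $X$, let $\tau X$ be the category it generates. Left and right fibrations over $X$ correspond to covariant and contravariant functors from $\tau X$ to spaces; see [BS]. We will use the following consequence.

$(*)$ Let $X'\to X$ be a left fibration and $c\in X'_0$. The space of pairs $(z\in X'_0,\ c\to z\text{ in }\tau X')$ maps by an equivalence to the analogous space for $X$ and the image of $c$.

Indeed, this is the space of vertices of the left fibration over $X'$ generated by $c$. By uniqueness of factorizations, its composite to $X$ is the left fibration generated by the image of $c$.

For a simplicial object $\mathbb X$ of $\mathrm{Cat}$, put
$$\langle\mathbb X\rangle=\int^{[k]\in\Delta}\mathbb X_k\times[k].$$
This is $\tau$ of the diagonal of the bisimplicial space $X_{k,l}=\hom([l],\mathbb X_k)$. Hence $\langle-\rangle$ preserves finite products and is the identity on constant simplicial categories. It therefore preserves natural transformations and adjunctions.

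The next lemma is related to the multisimplicial description of spans in [LZ] and to the double categories of [Jur]. It needs no Segal condition on $\mathbb X$.

**Lemma 4.1.** *Suppose that restriction to the vertex $0$ is a right fibration $\mathbb X_k\to\mathbb X_0$ for every $k$. Then composition induces an equivalence*
$$\operatorname*{colim}_{z\in X_{0,0}}\hom_{\tau X_{\bullet,0}}(x,z)\times\hom_{\mathbb X_0}(z,y)\xrightarrow{\ \sim\ }\hom_{\langle\mathbb X\rangle}(x,y).$$

*Proof.* Call a map $Z\to X$ of bisimplicial spaces a right fibration if $Z_{k,l}\simeq X_{k,l}\times_{X_{0,0}}Z_{0,0}$ via the last vertex. Right fibrations over $X$ are presheaves on $\tau\,\mathrm{diag}X$. To see this, note that both sides turn colimits in $X$ into limits. They agree on representables, because the last vertex functors $\Delta_{/[k]}\to[k]$ are localizations at the maps preserving last vertices. Call a map *final* if it is left orthogonal to right fibrations. The presheaf represented by $y$ is then obtained by factoring $\{y\}\to X$ into a final map and a right fibration.

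Let $V$ be the nerve of $(\mathbb X_0)_{/y}$ in the variable $l$, constant in $k$. The map $\{y\}\to V$ is final because $\mathrm{id}_y$ is terminal. Functorially in $l$, factor $V_l\to X_{\bullet,l}$ into a final map of simplicial spaces and a right fibration $Z_{\bullet,l}\to X_{\bullet,l}$. Then $V\to Z$ is final. The fiber of $Z_{0,l}$ over $c\in X_{0,l}$ is the space of pairs $(v\in V_l,\ c\to v\text{ in }\tau X_{\bullet,l})$. For $l=0$ this is the space in the statement.

It remains to see that $Z\to X$ is a right fibration. Equivalently, the last vertex map $\lambda\colon X_{\bullet,l}\to X_{\bullet,0}$ should induce equivalences on these fibers. Our hypothesis says exactly that $\lambda$ is a left fibration. Since $V_l\simeq X_{0,l}\times_{X_{0,0}}V_0$, the claim follows from $(*)$. ∎

### 4.2. Flags

Fix an $\mathcal A$-category $\mathcal X$ of generators. We omit it from the notation when it is terminal.

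**Construction 4.2.** A *flag* over $B$ is a diagram $Y\xrightarrow{s}E\xrightarrow{p}X\xrightarrow{i}B$ with $s,i\in I$ and $p\in Q$, together with a label $x\in\mathcal X(Y)$. We denote it by $[Y,E,X]$. There are two kinds of maps.

- A *forward map* $[Y,E,X]\to[Y',E',X']$ is a map of diagrams over $B$ with $E\simeq X\times_{X'}E'$, together with a morphism $x\to x'|_Y$.
- Given $E_1\to X$ in $Q$ and $f\colon E_1\to E$ over $X$, the *backward map along $f$* goes from $[Y,E,X]$ to $[Y\times_EE_1,E_1,X]$, with the restricted label.

Let $\mathbb S_k(B)$ be the category of diagrams over $B$
$$\begin{array}{ccccccc}Y_k&\to&\cdots&\to&Y_0&&\\ \downarrow&&&&\downarrow&&\\ E_k&\to&\cdots&\to&E_0&\to&X\end{array}$$
with cartesian squares, in which each $[Y_j,E_j,X]$ is a flag. The labels are given by a lift of the top row to cartesian edges in the cartesian unstraightening of $\mathcal X$. Morphisms are maps of diagrams that are forward maps on each flag. This is simplicial in $k$, and functorial in $B$ by base change. Put $\mathcal S_{\mathcal X}(B)=\langle\mathbb S(B)\rangle$.

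The functors $\mathbb S_k\to\mathbb S_0$ given by the vertex $0$ are right fibrations, with lifts obtained by pulling back the $E_j$. The cores of the $\mathbb S_k$ form the nerve of the category of backward maps. By Lemma 4.1, a morphism $[Y,E,X]\to[Y',E',X']$ in $\mathcal S_{\mathcal X}(B)$ is a backward map followed by a forward map. So it consists of
$$u\colon X\to X'\text{ over }B,\qquad f\colon u^*E'\to E\text{ over }X,\qquad g\colon Y\times_Eu^*E'\to Y'\text{ over }E',\tag{1}$$
and a morphism between the two restricted labels. A forward map followed by a backward map is brought into this form by pulling back the latter.

**Lemma 4.3.** *$\mathcal S$ is an algebra and $\mathcal S_{\mathcal X}$ is a module. The functor $i_!$ composes the structure map of $X$ with $i$, and the tensor product is the product of flags over $B$.*

*Proof.* Composition with $i\colon B'\to B$ is left adjoint to $i^*\colon\mathbb S_k(B)\to\mathbb S_k(B')$, compatibly with the simplicial operators. The product of diagrams preserves flags and forward maps, since $I$ and $Q$ are closed under composition and base change. Labels are pulled back along the projection. Base change and the projection formulas hold in each $\mathbb S_k$ by pasting of pullbacks. Now apply $\langle-\rangle$. ∎

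### 4.3. Presentations

**Construction 4.4.** Let $W$ consist of the forward maps that are equivalences on $(Y,x)$, and put $\mathcal T_{\mathcal X}=\mathcal S_{\mathcal X}[W^{-1}]$. The class $W$ is stable under $f^*$, $i_!$ and tensor products. So $\mathcal T$ is an algebra and $\mathcal T_{\mathcal X}$ is a module.

If the $0$-th component of a morphism of $\mathbb S_k$ lies in $W$, then all components do. Let $\mathbb T_k$ be the localization of $\mathbb S_k$ at these morphisms. Comparing universal properties gives $\mathcal T_{\mathcal X}(B)\simeq\langle\mathbb T(B)\rangle$.

The diagrams in which $Y_0\to X$ is an equivalence form a coreflective subcategory of $\mathbb S_k$. The coreflection replaces $X$ by $Y_0$ and $E_j$ by $E_j\times_XY_0$. It inverts exactly the morphisms just described, so it identifies $\mathbb T_k$ with this subcategory. In particular $\mathbb T_k\to\mathbb T_0$ is again a right fibration. The objects of $\mathbb T_0(B)$ are triples $(Y,\xi,x)$, where $Y\to B$ lies in $I$, $\xi$ is a twist on $Y$, and $x\in\mathcal X(Y)$.

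**Definition 4.5.** Perform the same construction without $B$ and without labels, and take cores. This gives a simplicial space $\mathrm{Ch}$. A $k$-simplex consists of an object $Y$, maps $E_k\to\dots\to E_0$ over $Y$ with each $E_j\to Y$ in $Q$, and a section of $E_0$. Its $j$-th vertex is $Y_j=Y\times_{E_0}E_j$ with the twist $E_j\times_YY_j$. Thus the edges are the charts.

Sending a simplex to $(Y_j)_j$ defines a functor $\tau\mathrm{Ch}\to\mathcal A^{op}$. We let $\mathrm{Pres}(l;\xi,\zeta)$ be the fiber over $l$ of
$$\hom_{\tau\mathrm{Ch}}((Y,\xi),(Z,\zeta))\to\hom_{\mathcal A}(Z,Y).$$

The necklace formula of Dugger–Spivak [DS] and Barkan–Steinebrunner [BS, Theorem A] makes this explicit. The mapping spaces of $\tau\mathrm{Ch}$ are the fibers of
$$\operatorname*{colim}_{\Delta^{k_1}\vee\dots\vee\Delta^{k_r}\in\mathrm{Nec}^{op}}\mathrm{Ch}_{k_1}\times_{\mathrm{Ch}_0}\dots\times_{\mathrm{Ch}_0}\mathrm{Ch}_{k_r}\longrightarrow\mathrm{Ch}_0\times\mathrm{Ch}_0,$$
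where $\mathrm{Nec}$ is the category of strings of simplices joined end to end, with maps preserving the two endpoints.

**Proposition 4.6.** *The space of maps from $(Y,\xi,x)$ to $(Y',\xi',x')$ in $\mathcal T_{\mathcal X}(B)$ is*
$$\operatorname*{colim}_{Y\xleftarrow{\,l\,}Z\xrightarrow{\,g\,}Y'}\mathrm{Pres}(l;\xi,g^*\xi')\times\hom_{\mathcal X(Z)}(l^*x,g^*x').$$

*Proof.* Apply Lemma 4.1 to $\mathbb T(B)$. The map to $B$ and the labels of a simplex are freely determined by its $0$-th vertex. So the forgetful map from the cores of $\mathbb T(B)$ to $\mathrm{Ch}$ is a left fibration. By $(*)$, a morphism therefore consists of a map $(Y,\xi)\to(Z,\zeta)$ in $\tau\mathrm{Ch}$, lying over some $l$, and a forward map $(Z,\zeta,l^*x)\to(Y',\xi',x')$. The forward map consists of $g$, an equivalence $\zeta\simeq g^*\xi'$, and a morphism $l^*x\to g^*x'$. ∎

### 4.4. The tautological weak duals

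For a twist $\xi=(p\colon E\to Y,s)$, put $D_\xi=[Y,E,Y]\in\mathcal T(Y)$. If $i\colon Y\to B$ lies in $I$, then $(Y,\xi,x)=i_!(D_\xi\otimes x)$.

Let $q\colon A\to B$ lie in $Q$, and write $A^n$ for powers over $B$. Let $D_q=[A,A^2,A]\in\mathcal T(A)$ correspond to the twist $(p_1,\Delta)$. We define $\eta$ by the zigzag
$$1=[B,B,B]\longrightarrow[A,A,B]\xleftarrow{\ w\ }[A,A^2,A]=q_!D_q.$$
The first map is backward along $q$, and $w\in W$ has components $(\mathrm{id},p_2,q)$.

The flag $p_1^*D_q=[A^2,A^3,A^2]$ has structure maps $(a,b)\mapsto(a,b,a)$ and $(a,b,c)\mapsto(a,b)$. We define $\epsilon$ by the zigzag
$$p_1^*D_q\longrightarrow[A,A^2,A^2]\xleftarrow{\ w'\ }[A,A,A]=\Delta_!1.$$
The first map is backward along $(a,b)\mapsto(a,b,b)$, and $w'\in W$ has components $(\mathrm{id},\Delta,\Delta)$.

**Lemma 4.7.** *$(D_q,\eta,\epsilon)$ is a weak dual for $q$ in $\mathcal T$.*

*Proof.* Work over $A$, with coordinate $b$. Let $\beta\colon q^*[A,A,B]=[A^2,A^2,A]\to1$ be the backward map along the diagonal. It is a retraction of the backward map $1\to q^*[A,A,B]$ occurring in $q^*\eta$. So it suffices to show $\beta\circ q^*w\simeq p_{2!}\epsilon$.

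Pull $\beta$ back along the forward map $q^*w$. This writes $\beta\circ q^*w$ as the backward map along $(a,b)\mapsto(a,b,b)$, followed by the forward map $[A,A^2,A^2]\to[A,A,A]$ induced by $p_2$. The latter is a retraction of $p_{2!}w'$, and hence is its inverse in $\mathcal T(A)$. ∎

Let $\theta_q$ be the defect. For a twist $\xi=(p,s)$ we have $D_\xi\simeq s^*D_p$, and we put
$$\theta_\xi=s^*\theta_p\colon D_\xi\to D_\xi,\qquad\epsilon_\xi=(s\times E)^*\epsilon\colon p^*D_\xi\to s_!1.$$
These constructions commute with base change. In particular $\theta_q=\theta_{(p_1,\Delta)}$. For the trivial twist, $\theta_0$ is the identity.

**Definition 4.8.** Let $\Theta$ consist of the maps $i_!(\theta_\xi\otimes a)$, for $i\colon Y\to B$ in $I$, a twist $\xi$ on $Y$, and $a\in\mathcal T_{\mathcal X}(Y)$. Put
$$\mathcal F_{\mathcal X}=\mathcal T_{\mathcal X}[\Theta^{-1}],\qquad\underline{\mathrm{PSpan}}(I,Q)=\mathcal F.$$
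We map $\mathcal X$ to $\mathcal F_{\mathcal X}$ by labelling the flags $[B,B,B]$. For terminal $\mathcal X$ this is the section $\mathrm{pt}$.

Up to equivalence, $\Theta$ is stable under $f^*$, $i_!$ and tensor products. Hence $\mathcal F$ is an algebra and $\mathcal F_{\mathcal X}$ is a module. By Lemma 3.3(2), **every $\mathcal F$-module is semiadditive**.

**Remark 4.9.** Unwinding the definition, $\theta_\xi$ is $D_\xi\otimes\eta$ followed by $p_!(\epsilon_\xi\otimes D_p)$. These are two charts. The first is the projection $E\times_YE\to E$, with zero locus $E$. Over a point $e$ of this locus, the second is $e'\mapsto(e,e')$, and its zero locus is $Y$. So $\theta_\xi$ is a presentation of the identity.

Sending $[Y,E,X]$ to $Y$ takes the morphisms of $\mathbb S_k$ to cartesian transformations. It therefore defines a functor from $\mathcal S$ to ordinary spans. This functor commutes with $i_!$ and $\otimes$ and inverts $W$ and the $\theta_\xi$. So it descends to a functor $\pi$ on $\mathcal F$, which forgets twists and presentations.

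## 5. The universal property of presented spans

**Theorem 5.1.** *The $\mathcal A$-category $\mathcal F_{\mathcal X}$ is semiadditive. For every semiadditive $\mathcal D$, restriction is an equivalence*
$$\underline{\mathrm{Fun}}^\amalg(\mathcal F_{\mathcal X},\mathcal D)\xrightarrow{\ \sim\ }\underline{\mathrm{Fun}}(\mathcal X,\mathcal D).$$
*Moreover, every $I$-cocontinuous functor between semiadditive $\mathcal A$-categories is $Q$-continuous.*

We first describe functors out of $\mathcal S_{\mathcal X}$, and then decide which of them descend.

### 5.1. Three free completions

Let $\mathcal H\subseteq\mathcal G\subseteq\mathcal S_{\mathcal X}$ be the full subcategories spanned over $B$ by the flags $[Y,B,B]$ and $[Y,E,B]$, respectively.

**Lemma 5.2.**

1. *$\mathcal H$ is the free $I$-cocompletion of $\mathcal X$, with $i^{\mathcal H}_![Y,A,A]=[Y,B,B]$ for $i\colon A\to B$ in $I$.*
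2. *$\mathcal G$ is the free $Q$-completion of $\mathcal H$, with $q^{\mathcal G}_*[Y,E,A]=[Y,E,B]$ for $q\colon A\to B$ in $Q$. The counit is the backward map along the graph $E\to E\times_BA$.*
3. *$\mathcal S_{\mathcal X}$ is the free $I$-cocompletion of $\mathcal G$.*

*Proof.* We use Lemma 2.3 and the description (1) of morphisms.

In $\mathcal H$, the maps $u$ and $f$ are unique. So $\mathcal H(B)$ is the category of pairs $(Y,x)$ and forward maps. It has the stated colimits and contains $\mathcal X(B)$ as the full subcategory with $Y=B$. A map $(B,x')\to(Y,x)$ is a section $g$ of $Y$ with a morphism $x'\to g^*x$. This proves the first part.

For the second, consider maps $[Y',E',B]\to[Y,E,B]$ and maps $q^*[Y',E',B]\to[Y,E,A]$. Both consist of $f\colon E\to E'$ over $B$, a map $Y'\times_{E'}E\to Y$ over $E$, and a morphism of labels. The proposed counit induces this identification and is stable under base change. So $\mathcal G$ is $Q$-complete, and $[Y,E,B]=p_*^{\mathcal G}c$ for $c=[Y,E,E]\in\mathcal H(E)$. A map from this object to $c'\in\mathcal H(B)$ is a section $f$ of $p$ with a map $f^*c\to c'$, as required.

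Finally, $[Y,E,X]=i_!c$ with $c\in\mathcal G(X)$. A map to it from $c'\in\mathcal G(B)$ is a section $u$ of $i$ with a map $c'\to u^*c$. ∎

### 5.2. The universal property

**Proposition 5.3.** *Let $\mathcal D$ be semiadditive and let $M\colon\mathcal S_{\mathcal X}\to\mathcal D$ be $I$-cocontinuous. The following are equivalent:*

*(a) $M$ factors through $\mathcal F_{\mathcal X}$;*

*(b) $M|_{\mathcal H}$ is $I$-cocontinuous and $M|_{\mathcal G}$ is $Q$-continuous.*

*Proof.* Let $q\colon E\to X$ lie in $Q$ and $i\colon X'\to X$ in $I$, and put $E'=E\times_XX'$. The Beck–Chevalley map of the functor $q_*^{\mathcal G}\colon\mathcal H^E\to\mathcal S_{\mathcal X}^X$ along $i$, at an object $[Y,E',E']$, is the forward map $[Y,E',X']\to[Y,E,X]$. This map lies in $W$. Conversely, the counits of the coreflection in Construction 4.4 are $I$-colimits of such maps, with $X'=Y$. They generate $W$ under two-out-of-three. Thus:

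$(\dagger)$ $M$ inverts $W$ if and only if $Mq^{\mathcal G}_*\colon\mathcal H^E\to\mathcal D^X$ is $I$-cocontinuous for every $q\colon E\to X$ in $Q$.

Next, let $\xi=(p\colon E\to B,s)$ be a twist and let $c=[Y,E',B]\in\mathcal G(B)$. Then $D_\xi\otimes c=[Y,E\times_BE',B]$, and the backward map underlying $\epsilon_\xi\otimes p^*c$ is taken along the graph of $E\times_BE'\to E$. Thus:

$(\ddagger)$ Up to a map in $W$ on its target, $\epsilon_\xi\otimes p^*c$ is the counit exhibiting $D_\xi\otimes c$ as $p^{\mathcal G}_*[Y,E\times_BE',E]$.

*(b) implies (a).* On $\mathcal H^E$ we have $Mq_*^{\mathcal G}\simeq q_*M$, which is $I$-cocontinuous. So $M$ inverts $W$ by $(\dagger)$. Every object of $\mathcal T_{\mathcal X}$ is an $I$-colimit of an object of $\mathcal G$. By the projection formula, it remains to show that $M$ inverts $\theta_\xi\otimes c$ for $c\in\mathcal G(B)$. By $(\ddagger)$, the map $M(\epsilon_\xi\otimes p^*c)$ exhibits $M(D_\xi\otimes c)$ as $p_*$ of its target. Lemma 3.3(1) gives $\epsilon_\xi\circ p^*\theta_\xi\simeq\epsilon_\xi$. Hence $M(\theta_\xi\otimes c)$ is the identity.

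*(a) implies (b).* Taking $q=\mathrm{id}$ in $(\dagger)$ shows that $M|_{\mathcal H}$ is $I$-cocontinuous. For $q\colon A\to B$ in $Q$, consider the comparison map
$$\gamma_c\colon M(q_*^{\mathcal G}c)\to q_*M(c).$$
Every object of $\mathcal G$ is a $Q$-limit of an object of $\mathcal H$, and $Q$ is closed under composition. So it is enough to show that $\gamma_c$ is invertible for $c=[Y,A,A]\in\mathcal H(A)$.

Both sides are $I$-cocontinuous functors on $\mathcal H^A$: the left by $(\dagger)$, and the right by semiadditivity. In $\mathcal H^A$, the object $c$ is the colimit along $Y\to B$ of the graph $Y\to A\times_BY$. After base change we may therefore assume that $c=s_!^{\mathcal H}x$, for a section $s$ of $q$ and $x\in\mathcal X(B)$. Put $\xi=(q,s)$. By $(\ddagger)$, we must show that $M(\epsilon_\xi\otimes q^*x)$ exhibits $M(D_\xi\otimes x)$ as $q_*$ of its target.

Regard $M$ as an object of the $\mathcal F$-module $\mathcal E=\underline{\mathrm{Fun}}^\amalg(\mathcal F_{\mathcal X},\mathcal D)$. By Lemma 3.3(2) and (4), the map $\epsilon_\xi\otimes q^*M$ exhibits $D_\xi\otimes M=M(D_\xi\otimes-)$ as $q_*$ of its target in $\mathcal E$. Since $\mathcal D$ is semiadditive, $\mathcal E$ is closed under pointwise $Q$-limits in $\underline{\mathrm{Fun}}(\mathcal F_{\mathcal X},\mathcal D)$. So this limit is pointwise. Evaluating at $x$ proves the claim. ∎

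*Proof of Theorem 5.1.* As an $\mathcal F$-module, $\mathcal F_{\mathcal X}$ is semiadditive. By Lemmas 2.2 and 5.2(3), the restriction $\mathrm{Fun}^\amalg(\mathcal F_{\mathcal X},\mathcal D)\to\mathrm{Fun}(\mathcal G,\mathcal D)$ is fully faithful. By Proposition 5.3, its image consists of the $Q$-continuous functors that are $I$-cocontinuous on $\mathcal H$. By Lemma 5.2(2) and (1), further restriction identifies these with $\mathrm{Fun}^\amalg(\mathcal H,\mathcal D)\simeq\mathrm{Fun}(\mathcal X,\mathcal D)$.

Now let $G\colon\mathcal D\to\mathcal D'$ be an $I$-cocontinuous functor of semiadditive categories. Take $\mathcal X=\mathcal D$, and let $M\colon\mathcal F_{\mathcal D}\to\mathcal D$ extend the identity. Both $M$ and $GM$ satisfy (b). Applying them to the limits $q_*^{\mathcal G}d$ shows that $Gq_*d\to q_*Gd$ is an equivalence. ∎

### 5.3. Mapping spaces

For $b=(Y,\xi,x)=i_!(D_\xi\otimes x)$, put $\theta_b=i_!(\theta_\xi\otimes x)$. Together with Proposition 4.6, the next result completes the proof of Theorem A.

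**Theorem 5.4.** *For $a,b\in\mathcal T_{\mathcal X}(B)$ with $b$ as above,*
$$\hom_{\mathcal F_{\mathcal X}}(a,b)\simeq\operatorname{colim}\Big(\hom_{\mathcal T_{\mathcal X}}(a,b)\xrightarrow{\theta_b}\hom_{\mathcal T_{\mathcal X}}(a,b)\xrightarrow{\theta_b}\cdots\Big).$$

*Proof.* Let $\mathcal T'$ and $\mathcal F'$ be the levelwise idempotent completions of $\mathcal T_{\mathcal X}$ and $\mathcal F_{\mathcal X}$. They are $\mathcal T$-modules, so both are semiadditive by Lemma 3.3(3). Let $L\colon\mathcal T'\to\mathcal F'$ be induced by the localization. Theorem 5.1 gives an $I$-cocontinuous functor $J\colon\mathcal F'\to\mathcal T'$ under $\mathcal X$, with $LJ\simeq\mathrm{id}$.

The identity of $\mathcal T'$ and $JL$ agree on $\mathcal H$, where by $(\dagger)$ both are $I$-cocontinuous extensions of $\mathcal X\to\mathcal T'$. On $\mathcal G$, the functor $JL$ is $Q$-continuous by Proposition 5.3, and hence right Kan extended from $\mathcal H$. This gives a transformation $\kappa\colon\mathrm{id}\to JL$ on $\mathcal G$. It extends uniquely to $\mathcal T'$ by Lemmas 5.2(3) and 2.2, and it is invertible on $\mathcal X$.

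Now $\kappa J$ is a transformation of $I$-cocontinuous functors on $\mathcal F'$, and $L\kappa$ descends to one. Both are invertible on $\mathcal X$, so they are invertible by Theorem 5.1. By [HTT, Proposition 5.2.7.4], $JL$ is levelwise a localization functor with unit $\kappa$. For $b'$ in the image of $J$, consider
$$\hom(a,b')\xrightarrow{L}\hom(La,Lb')\xrightarrow{J}\hom(JLa,JLb')\xrightarrow{L}\hom(La,Lb').$$
Both composites of two consecutive maps are equivalences. Hence so is the first map.

Write $\xi=(p,s)$ and take $b'=i_!p_*s_!x\in\mathcal T'(B)$. It lies in the image of $J$, since $J$ preserves $I$-colimits and $Q$-limits. By Lemma 3.3(3) and (4), it is a retract of $b$ with idempotent $\theta_b$. Therefore $\hom(a,b')$ is the telescope in the statement. Finally, $Lb\simeq Lb'$ because $L$ inverts $\theta_b$. ∎

### 5.4. Topoi

Write $\Phi\mathcal C=\underline{\mathrm{Fun}}^\amalg(\mathcal F,\mathcal C)$. For every $I$-cocomplete $\mathcal C$ this is an $\mathcal F$-module, and hence semiadditive.

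Let $\mathcal A=\mathcal B$ be a topos. The $I$-cocomplete $\mathcal A$-categories are the 2-functors on a 2-category of spans [Mac]. In the larger universe they therefore form a presentable category, with levelwise limits and colimits. The $\mathcal B$-categories are cut out by a set of limit conditions, so their inclusion has a left adjoint $(-)^{sh}$.

**Corollary 5.5.** *$\mathcal F_{\mathcal X}^{sh}$ is the free semiadditive $\mathcal B$-category on $\mathcal X$.*

*Proof.* Put $\mathcal C=\mathcal F_{\mathcal X}^{sh}$. By Theorem 5.1, we only need to show that $\mathcal C$ is semiadditive. Since $(\Phi\mathcal C)(B)=\mathrm{Fun}^\amalg(\mathcal F,\mathcal C(B\times-))$, the $\mathcal A$-category $\Phi\mathcal C$ is a $\mathcal B$-category. So $\mathcal F_{\mathcal X}\simeq\Phi\mathcal F_{\mathcal X}\to\Phi\mathcal C$ extends to a section of the evaluation $\Phi\mathcal C\to\mathcal C$. Hence this evaluation is a retract of the equivalence $\Phi\Phi\mathcal C\to\Phi\mathcal C$, and $\mathcal C\simeq\Phi\mathcal C$. ∎

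**Remark 5.6.** Suppose that $Q$ is closed under diagonals and consists of truncated maps. By [CLL24, §5.5], ordinary spans have the universal property of Theorem 5.1 for $I=Q$. So $\pi\colon\underline{\mathrm{PSpan}}(Q,Q)\to\underline{\mathrm{Span}}(Q)$ is an equivalence. By Theorem 5.4, the spaces $\mathrm{Pres}(l;\xi,0)$ are then contractible for all $l\in Q$.

## 6. The universal property of twisted commutative monoids

For $I$-complete $\mathcal C$, let $\underline{\mathrm{CMon}}(\mathcal C)=\underline{\mathrm{Fun}}^\times(\mathcal F^{op},\mathcal C)=\Phi(\mathcal C^{op})^{op}$, and let $\mathbb U$ be evaluation at $\mathrm{pt}$. Informally, an object consists of objects $M_E\in\mathcal C(E)$ for the maps $E\to B$ in $Q$. They are compatible with base change and carry coherent transfers $f_*M_{E'}\to M_E$ for $f\colon E'\to E$ over $B$. The only further condition is that the maps in $\Theta$ act invertibly.

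**Theorem 6.1.** *The opposite of $\underline{\mathrm{CMon}}(\mathcal C)$ is semiadditive. If $\mathcal D^{op}$ is semiadditive, then $\mathbb U$ induces an equivalence*
$$\underline{\mathrm{Fun}}^\times(\mathcal D,\underline{\mathrm{CMon}}(\mathcal C))\xrightarrow{\ \sim\ }\underline{\mathrm{Fun}}^\times(\mathcal D,\mathcal C).$$

*Proof.* We prove the opposite statement, for $\mathcal C$ $I$-cocomplete and $\mathcal D$ semiadditive. We have seen that $\Phi\mathcal C$ is semiadditive. Since $\mathcal D\simeq\Phi\mathcal D$ is an $\mathcal F$-module, so is $\mathcal E=\underline{\mathrm{Fun}}^\amalg(\mathcal D,\mathcal C)$. Exchanging the two variables identifies the functor in question with $\Phi\mathcal E\to\mathcal E$. This is an equivalence by Theorem 5.1. ∎

The lift $G^\sharp$ of $G\colon\mathcal D\to\mathcal C$ is the lift of $\mathrm{id}_{\mathcal D}$ followed by $\underline{\mathrm{CMon}}(G)$. For a flag $c=(Y\xrightarrow{s}E\xrightarrow{p}B)$ in $\mathcal G(B)$, Proposition 5.3 therefore gives
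$$\mathrm{ev}_c\circ G^\sharp\simeq G\circ p_!\,s_*\,(ps)^*.\tag{2}$$

**Lemma 6.2.** *Let $\mathcal D$ be $I$-complete and $I$-cocomplete. Then $\mathcal D$ is semiadditive if and only if $\mathcal D^{op}$ is. In this case, for $q\in Q$, the functor $q_!$ has a parametrized left adjoint and $q_*$ has a parametrized right adjoint.*

*Proof.* If $\mathcal D$ is semiadditive, it is an $\mathcal F$-module. By Lemma 3.3(2), $q_!$ has a left adjoint, so it preserves $I$-limits. The rest is dual. ∎

In particular, for presentable $\mathcal B$-categories, semiadditivity does not depend on the choice of $I$.

**Theorem 6.3.** *Let $\mathcal A=\mathcal B$ be a topos. Suppose that $I$ and $Q$ are local and that the $I$-maps to each object form a small category. Let $\mathcal C$ be a presentable $\mathcal B$-category. Then $\underline{\mathrm{CMon}}(\mathcal C)$ is presentable and semiadditive, and $\mathbb U$ has a left adjoint $\mathbb P$. For every presentable semiadditive $\mathcal D$, restriction along $\mathbb P$ is an equivalence*
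$$\underline{\mathrm{Fun}}^L(\underline{\mathrm{CMon}}(\mathcal C),\mathcal D)\xrightarrow{\ \sim\ }\underline{\mathrm{Fun}}^L(\mathcal C,\mathcal D).$$

*Proof.* For presentability we follow [CLL24, §7.4]. By locality, both the flags $[Y,E,B]$ and the morphisms (1) between them satisfy descent. So $\mathcal G$ is a small $\mathcal B$-category, and $\mathcal P=\underline{\mathrm{Fun}}(\mathcal G^{op},\mathcal C)$ is presentable [MW22]. Lemma 5.2 gives $\mathcal P\simeq\underline{\mathrm{Fun}}^\times(\mathcal S^{op},\mathcal C)$. Evaluation at an object $i_!c$ of $\mathcal S$ is the right adjoint $i_*\mathrm{ev}_c$.

Inside $\mathcal P(B)$, the category $\underline{\mathrm{CMon}}(\mathcal C)(B)$ consists of the functors inverting first $W$ and then $\Theta$, over all $B'\to B$. These classes are stable under restriction, so it suffices to let $B'$ run through a set of generators of $\mathcal B_{/B}$. This leaves a set of conditions. Each asks that a transformation of accessible limit-preserving functors be invertible. Hence we obtain an accessible reflective subcategory. These subcategories are closed under all $f^*$ and $f_*$, so the reflections form a parametrized left adjoint. It follows that $\underline{\mathrm{CMon}}(\mathcal C)$ is presentable and that $\mathbb U$ is a right adjoint. Semiadditivity follows from Theorem 6.1 and Lemma 6.2.

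For the last claim, pass to right adjoints. By the same two results, it suffices to show that $G^\sharp$ is a right adjoint whenever $G\colon\mathcal D\to\mathcal C$ is. By (2) and Lemma 6.2, each $\mathrm{ev}_cG^\sharp$ is a right adjoint. The functors $\mathrm{ev}_c$ on $\mathcal P$ preserve limits and colimits, and in each level a set of them is jointly conservative. So $G^\sharp$ preserves all limits and is levelwise accessible. The adjoint functor theorem completes the proof. ∎

## 7. Sheaves with presented transfers

Keep the assumptions of Theorem 6.3 and put $F=\underline{\mathrm{PSpan}}(\mathcal B,Q)(1)$. Its objects are all pairs $(Y,\xi)$ with $Y\in\mathcal B$. Let $\mathcal E$ be a presentable category. A *sheaf with presented transfers* is a functor $M\colon F^{op}\to\mathcal E$ such that, for every $(Y,\xi)$, the assignment $Z\mapsto M(Z,\xi|_Z)$ is a sheaf on $\mathcal B_{/Y}$.

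**Theorem 7.1.** *The underlying category of $\underline{\mathrm{CMon}}(\underline{\mathrm{Shv}}(\mathcal B;\mathcal E))$ is equivalent to the category of $\mathcal E$-valued sheaves with presented transfers.*

*Proof.* For presentable $\mathcal C$, the pairs $(I,Q)$ and $(\mathcal B,Q)$ give the same $\underline{\mathrm{CMon}}(\mathcal C)$. Indeed, both versions are terminal among $\mathcal B$-continuous functors $\mathcal D\to\mathcal C$ such that $\mathcal D^{op}$ is $(\mathcal B,Q)$-semiadditive. For $(\mathcal B,Q)$ this is Theorem 6.1. For $(I,Q)$ it follows from Theorems 6.1 and 6.3, Lemma 6.2 and formula (2).

So let $\mathcal F=\underline{\mathrm{PSpan}}(\mathcal B,Q)$, with cartesian unstraightening $\int\mathcal F$. As recalled in [CLL24, §8.2], parametrized functors $M$ from $\mathcal F^{op}$ to $B\mapsto\mathrm{Fun}(\mathcal B_{/B}^{op},\mathcal E)$ correspond to functors $\widetilde M\colon(\int\mathcal F)^{op}\to\mathcal E$, via $M(a)(C)=\widetilde M(C,a|_C)$.

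For $f\colon A\to B$, the comparison $M(f_!a)\to f_*M(a)$ at $C$ is the value of $\widetilde M$ on a cocartesian edge over $A\times_BC\to C$. So $M$ is $\mathcal B$-continuous exactly when $\widetilde M$ inverts the cocartesian edges. Equivalently, $\widetilde M$ factors through the reflection of $\int\mathcal F$ onto its fiber $F$ over $1$. Then $M(Y,\xi)(C)=\widetilde M(Y\times_BC,\xi)$. By universality of colimits, $M$ takes values in sheaves exactly under the stated condition. ∎

Now take $\mathcal E=\mathrm{Spc}$, and let $\mathbb P(Y,\xi)$ be the sheaf with presented transfers that corepresents evaluation at $(Y,\xi)$. Let $V_Y(U,\zeta)$ be the space of spans $U\leftarrow C\to Y$ with left leg in $I$. Via $\pi$, this is a sheaf with presented transfers. The identity span gives a map $\mathbb P(Y,\xi)\to V_Y$.

**Proposition 7.2.** *For $g\colon Z\to Y$ we have $\mathbb P(Z,g^*\xi)\simeq\mathbb P(Y,\xi)\times_{V_Y}V_Z$. Consequently, the space of maps $\mathbb P(U,\zeta)\to\mathbb P(Y,\xi)$ maps to the space of spans, and its fiber over a span $(l,g)$ depends only on $l$, $\zeta$ and $g^*\xi$.*

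*Proof.* Write $h$ for the Yoneda embedding of $F$. For every map $U'\to U$ we have
$$h(U',\zeta)\simeq h(U,\zeta)\times_{V_U}V_{U'}.\tag{3}$$
This holds in $\mathcal T$ by Proposition 4.6. It passes to the telescopes of Theorem 5.4, because sequential colimits commute with pullbacks.

Given a span $v=(U\leftarrow C\to Y)$, let $U'\to U$ be the dependent product of $C\times_YZ$ along $C\to U$. For $K\to U$, lifts to $U'$ correspond to lifts of $K\times_UC\to Y$ to $Z$. Thus $V_U\times_{V_Y}V_Z\simeq V_{U'}$, and (3) gives $h(U,\zeta)\times_{V_Y}V_Z\simeq h(U',\zeta)$.

Let $M$ be a sheaf with presented transfers. Let $M'\to V_Y$ be the presheaf characterized by $\hom_{V_Y}(P,M')\simeq\hom(P\times_{V_Y}V_Z,M)$. Its fiber over $v$ is $M(U',\zeta)$. The formation of $U'$ commutes with base change in $U$, so $M'$ is again a sheaf with presented transfers. Using (3) once more, we obtain
$$\hom(\mathbb P(Y,\xi)\times_{V_Y}V_Z,M)\simeq\hom_{V_Y}(\mathbb P(Y,\xi),M')\simeq\hom_{V_Y}(h(Y,\xi),M')\simeq M(Z,g^*\xi).$$
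This proves the first claim. The second follows because $(l,g)$ is the image of $(l,\mathrm{id})$ under $V_Z\to V_Y$. ∎

## 8. Examples

**Example 8.1 (Twists need not be invertible).** Let $\mathcal A=I=\mathrm{Spc}$, and let $Q$ consist of the maps with finite fibers. Parametrized spectra are semiadditive. Let $M$ be the functor on $\mathcal F$ classifying the sphere spectrum. Then $M(a\otimes b)\simeq M(a)\otimes M(b)$, since both sides are $I$-cocontinuous in $a$ and agree at $\mathrm{pt}$.

Let $\xi$ be the pointed space $S^1\vee S^1$, with fundamental group $F_2$. Then $M(D_\xi)=(\Sigma^\infty_+F_2)^{hF_2}$. Its homology in degree $-1$ is $H^1(F_2;\mathbb ZF_2)$, which has infinite rank. So $D_\xi$ is not invertible.

**Example 8.2 (Presentations of the identity need not be invertible).** Let $\mathcal A=I$ be the ordinary category of compact Hausdorff spaces. Let $Q$ consist of the composites of fiber bundles whose fibers are closed manifolds. By proper base change and Poincaré–Verdier duality, $X\mapsto\mathrm{Shv}(X;D(\mathbb Z))^{op}$ is semiadditive.

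Let $\phi$ be a self-map of a closed manifold $E$. The chart $E\to *$, followed by the chart $(\mathrm{id},\phi)\colon E\to E\times E$, presents the map $\mathrm{Fix}(\phi)\to*$ with trivial twists at both ends. This defines an endomorphism of $\mathrm{pt}$. Its image in $\mathrm{End}(\mathbb Z)$ is obtained by pulling back the class of the diagonal along $(\mathrm{id},\phi)$ and integrating over $E$. It is therefore the Lefschetz number of $\phi$.

The map $z\mapsto z+1$ on the Riemann sphere has a single fixed point and Lefschetz number $2$. So the monoid $\pi_0\mathrm{Pres}(\mathrm{id}_*;0,0)$ is not a group, although every map in $Q$ is $0$-truncated.

**Example 8.3 (Colimits along diagonals are needed).** Let $\mathcal A=\mathrm{Fin}^{op}$, and let $I=Q$ consist of the opposites of injections. This pair satisfies all our assumptions except the one on diagonals.

Let $\mathcal D(S)$ be the poset of monotone maps $\{0,1\}^S\to\{0,1\}$. For an injection $q$, the functor $q_!$ sets the additional variables to $1$, and $q_*$ sets them to $0$. These operations satisfy base change and commute, so $\mathcal D$ is $(I,Q)$-semiadditive. So is the constant $\mathcal A$-category $\{0<1\}$. Evaluation at $(1,\dots,1)$ defines a functor $G\colon\mathcal D\to\{0<1\}$ that commutes with $q_!$ but not with $q_*$.

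Thus the last assertion of Theorem 5.1 fails. It follows that no semiadditive category under $\mathcal X=\mathcal D$ has the universal property of Theorem A(1) for these generators. Otherwise the identity of $\mathcal D$ would extend to a functor $M$ with both $M$ and $GM$ being $Q$-continuous, which would force $G$ to be $Q$-continuous.
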